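# A short proof of the metal-insulator transition for the almost Mathieu operator

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Jitomirskaya's theorem that, for Diophantine $\omega$ and almost every $\theta$, the almost Mathieu operator is localized for $\lambda>2$ and has purely absolutely continuous spectrum for $\lambda<2$. Localization, with the exact rate of decay, is deduced from one application of Jensen's formula on a small disc. The duality step and the critical case $\lambda=2$ are also proved, and only textbook results are quoted.

## 1. Introduction

We consider the almost Mathieu operator on $\ell^2(\mathbb Z)$,

$$(1.1)\qquad (H_{\omega,\lambda,\theta}\Psi)(n)=\Psi(n+1)+\Psi(n-1)+\lambda\cos2\pi(\theta+n\omega)\,\Psi(n).$$

We take $\lambda>0$, since the sign of $\lambda$ can be absorbed in $\theta$ and $\lambda=0$ gives the free Laplacian. Our purpose is to give a simple proof of the following theorem of Jitomirskaya [19], whose second part is due to Gordon, Jitomirskaya, Last and Simon [16].

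THEOREM 1. *Fix $\lambda>0$. For almost every $\omega$ and $\theta$, the spectrum of $H_{\omega,\lambda,\theta}$ is*

$1^o$ *pure point, with exponentially decaying eigenfunctions, if $\lambda>2$;*

$2^o$ *purely singular continuous if $\lambda=2$;*

$3^o$ *purely absolutely continuous if $\lambda<2$.*

The transition was predicted by Aubry and André [1]. The proof in [19] (see also the lectures [12]) rests on finding a large value of a determinant of order $k$. This is done by Lagrange interpolation at $k+1$ points of the orbit of $\theta$, spread over the whole circle. The numerators and denominators in the interpolation formula are of order $2^{-k}$, and they must be shown to cancel to within $e^{o(k)}$. That requires equidistribution estimates for a function with logarithmic singularities: see [19, §5], or the arguments based on [3, Lemma 9.7] that are used in later work such as [22], [23]. Other routes to localization use large deviation estimates [8], [17] or reducibility of the dual cocycle [5]. Much finer results are now known in all three regimes; see, e.g., [2], [5], [20], [22].

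We keep the framework of [19]: Cramer's rule, the reflection symmetry of the determinant, and a comparison of intervals near the origin with intervals near a distant site. What changes is the main estimate. We take more points than interpolation requires, and look only near the maximum of the determinant. Jensen's formula shows that $o(k)$ of the points then suffice. With so few points, almost every small denominator can be bounded by the minimal spacing, and nothing has to cancel. The only information needed on the distribution of the orbit is a count of its points in an interval. The exact rate of decay comes out of the same argument, without a block resolvent expansion.

Write $\|x\|_{\mathbb T}=\operatorname{dist}(x,\mathbb Z)$. Throughout, $\omega$ is irrational. Our arithmetic conditions are

$$(1.2)\qquad \|n\omega\|_{\mathbb T}\ge e^{-o(|n|)}\quad\text{as }|n|\to\infty,$$

$$(1.3)\qquad \|2\theta+n\omega\|_{\mathbb T}\ge e^{-o(|n|)}\quad\text{as }|n|\to\infty.$$

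By the Borel-Cantelli lemma, (1.2) holds for a.e. $\omega$, and for each $\omega$, (1.3) holds for a.e. $\theta$. We prove Theorem 1 for every $\omega$ satisfying (1.2) and a.e. $\theta$. Part $1^o$ takes the following form, where $\gamma$ is the Lyapunov exponent (2.2).

THEOREM 2. *If $\lambda>2$ and (1.2), (1.3) hold, then $H_{\omega,\lambda,\theta}$ has a complete set of exponentially decaying eigenfunctions.*

THEOREM 3. *Under the same assumptions, every eigenfunction $\Psi$ with eigenvalue $E$ satisfies*

$$\lim_{|n|\to\infty}\frac{\ln\left(|\Psi(n)|^2+|\Psi(n+1)|^2\right)}{2|n|}=-\gamma(E).$$

*Remarks.* 1. The Diophantine and nonresonance conditions of [19] imply (1.2) and (1.3), so these statements contain Theorems 2 and 3 of [19]. They include the phases with $2\theta\in\mathbb Z+\omega\mathbb Z$. Those phases were treated in [21] by shortening the interval near the origin. Our choice of three orbit segments in Section 3 has a similar effect.

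2. Scales that are multiples of a best denominator of $\omega$ were used in [3]. The use of Jensen's formula for sets of more than critical density is classical in sampling theory (cf. [14]). Han and Schlag [17] prove localization by counting zeros of determinants in an annulus, together with large deviation and Cartan estimates. Interpolation on a short interval of phases appears in Cao's work [9] on monotone potentials. The new ingredients here are Lemma 5, its use in place of global interpolation, and the inequality of Lemma 8.

3. In [19], parts $2^o$ and $3^o$ rely on [16]. We prove them directly. Section 5 consists of known arguments, and the chiral gauge of Section 6 is taken from [7]. Further credits are given in those sections.

In Section 2 we reduce Theorems 2 and 3 to Lemma 4. In Section 3 we derive Lemma 4 from a sampling inequality, Lemma 5, which is proved in Section 4. Sections 5 and 6 contain the proofs of $3^o$ and $2^o$.

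## 2. General setup. Proof of Theorems 2 and 3

For $z\in\mathbb C$ let

$$B(\theta,z)=\begin{pmatrix}z-\lambda\cos2\pi\theta&-1\\1&0\end{pmatrix},\qquad M_k(\theta,z)=B(\theta+(k-1)\omega,z)\cdots B(\theta,z).$$

These matrices have determinant one, so $\|M_k^{-1}\|=\|M_k\|\ge1$. In Sections 2 and 3 we fix $z=E\in\mathbb R$ and omit it from the notation. Let $P_k(\theta)$ be the determinant of the restriction of $E-H_{\omega,\lambda,\theta}$ to $[0,k-1]$, with $P_0=1$ and $P_{-1}=0$. Then

$$(2.1)\qquad M_k(\theta)=\begin{pmatrix}P_k(\theta)&-P_{k-1}(\theta+\omega)\\P_{k-1}(\theta)&-P_{k-2}(\theta+\omega)\end{pmatrix}.$$

The Lyapunov exponent is

$$(2.2)\qquad \gamma(z)=\lim_{k\to\infty}\frac1k\int_0^1\ln\|M_k(\theta,z)\|\,d\theta=\inf_k\frac1k\int_0^1\ln\|M_k(\theta,z)\|\,d\theta.$$

With $\gamma=\gamma(E)$, we have

$$(2.3)\qquad e^{\gamma k}\le\max_\theta\|M_k(\theta)\|\le e^{\gamma k+o(k)}.$$

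The lower bound is immediate from (2.2). For the upper bound (cf. [15]), fix $l$ and note that

$$\ln\|M_k(\theta)\|\le\sum_{0\le j<\lfloor k/l\rfloor}\ln\|M_l(\theta+jl\omega)\|+O_l(1).$$

By Weyl's theorem the right side, divided by $k$, tends to $\frac1l\int_0^1\ln\|M_l\|$ uniformly in $\theta$. Taking the infimum over $l$ gives (2.3).

The function $P_k$ is a trigonometric polynomial of degree $k$, whose top Fourier coefficient has modulus $(\lambda/2)^k$. Hence $\max|P_k|\ge(\lambda/2)^k$, and (2.1), (2.3) give Herman's bound [18]

$$(2.4)\qquad \gamma\ge\ln(\lambda/2).$$

Finally, if $H_{\omega,\lambda,\theta}\Psi=E\Psi$ and $a\le x\le b=a+k-1$, then Cramer's rule on $[a,b]$ gives

$$(2.5)\qquad P_k(\theta+a\omega)\Psi(x)=P_{b-x}(\theta+(x+1)\omega)\Psi(a-1)+P_{x-a}(\theta+a\omega)\Psi(b+1).$$

To use this identity we need an interval whose determinant is nearly as large as (2.3) permits.

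LEMMA 4. *Assume (1.2) and (1.3). For every $y\in\mathbb Z$ with $|y|$ large, there are $x\in\{0,y\}$ and an interval $[a,a+k-1]$ containing $x$ such that $k\le|y|/2$, both $a-1$ and $a+k$ are at distance at least $|y|/100$ from $x$, and*

$$|P_k(\theta+a\omega)|\ge e^{\gamma k-o(|y|)}.$$

*Proof of Theorems* 2 *and* 3. By Schnol's theorem [11], for spectrally almost every $E$ the equation $H_{\omega,\lambda,\theta}\Psi=E\Psi$ has a nonzero polynomially bounded solution. Also, $\gamma>0$ by (2.4). It therefore suffices to prove the formula of Theorem 3 for every such solution.

A shift preserves (1.3), so we may assume $\Psi(0)\ne0$. Apply (2.5) to the interval given by Lemma 4. By (2.1) and (2.3), $|P_l|\le e^{\gamma l+o(k)}$ for all $l\le k$. The indices of the two determinants on the right of (2.5) are $k-|x-n|$, with $n=a-1$ and $n=b+1$. Hence

$$(2.6)\qquad |\Psi(x)|\le e^{o(|y|)}\max_{|y|/100\,\le\,|n-x|\,\le\,|y|/2}e^{-\gamma|n-x|}|\Psi(n)|.$$

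The right side tends to zero as $|y|\to\infty$. Since $\Psi(0)\neq0$, we must have $x=y$ whenever $|y|$ is large.

Put

$$\kappa=\liminf_{|n|\to\infty}\frac{-\ln|\Psi(n)|}{|n|}\ge0,$$

and suppose $\kappa<\gamma$. For the sites $n$ in (2.6),

$$|\Psi(n)|\le e^{-\kappa|n|+o(|y|)}\le e^{-\kappa|y|+\kappa|n-y|+o(|y|)}.$$

Thus (2.6) gives

$$|\Psi(y)|\le\exp\Big(-\kappa|y|-\frac{\gamma-\kappa}{100}|y|+o(|y|)\Big),$$

contrary to the definition of $\kappa$. So $\kappa\ge\gamma$. In the other direction, (2.3) and $\|M_k^{-1}\|=\|M_k\|$ give $|\Psi(n)|^2+|\Psi(n+1)|^2\ge e^{-2\gamma|n|-o(|n|)}$. □

## 3. Proof of Lemma 4

An interval of length $k\approx5N/4$ can be placed around a given site in $N$ ways while its ends stay far from that site. The sites $0$ and $y$ therefore supply two orbit segments of $N$ phases each, and the symmetry of $P_k$ supplies a third. These $3N$ phases exceed the $2k\approx5N/2$ zeros of $P_k$ by a fixed proportion. The next lemma turns this excess into a lower bound.

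An *orbit segment of length* $N$ is a subset of $\mathbb T=\mathbb R/\mathbb Z$ of the form $\{\xi+j\omega:0\le j<N\}$.

LEMMA 5. *Let $q\ge100$ divide $N$, and suppose that*

$$\rho:=\|q\omega\|_{\mathbb T}=\min_{1\le j\le N}\|j\omega\|_{\mathbb T}.$$

*Let $X$ be the union of three orbit segments of length $N$, any two of which are at distance at least $\sigma>0$. Then every trigonometric polynomial $T$ of degree $k\le5N/4$ satisfies*

$$\max_{\mathbb T}|T|\le\sigma^{-2}(4/\rho)^{309N/q}\max_X|T|.$$

To prove Lemma 4, let $Q=\lfloor|y|/4\rfloor$, let $q$ minimize $\|j\omega\|_{\mathbb T}$ over $1\le j\le Q$, and put $N=q\lfloor Q/q\rfloor$. Then $|y|/10\le N\le|y|/4$ for large $|y|$, and $q\to\infty$ as $|y|\to\infty$. By (1.2), $\ln(4/\rho)=o(q)$, so

$$(3.1)\qquad (4/\rho)^{309N/q}=e^{o(|y|)}.$$

By (2.1) and (2.3), there is an integer $k$ with $5N/4-3<k\le5N/4$ such that

$$(3.2)\qquad \max_{\mathbb T}|P_k|\ge\tfrac12e^{\gamma k}.$$

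For $x\in\{0,y\}$ let

$$I_x=\{x-\lfloor9N/8\rfloor+j:\ 0\le j<N\}.$$

If $a\in I_x$, then both $x-(a-1)$ and $(a+k)-x$ exceed $N/8-3$, which is at least $|y|/100$ for large $|y|$. So $[a,a+k-1]$ has the geometric properties required in Lemma 4.

Reversing the order of the sites shows that $P_k(\xi)=P_k(-\xi-(k-1)\omega)$. Consider the three segments

$$X_1=\theta+I_0\,\omega,\qquad X_2=\theta+I_y\,\omega,\qquad X_3=-\theta-(I_y+k-1)\,\omega.$$

The values of $P_k$ on $X_3$ are the same as on $X_2$. Differences between points of distinct segments have the following forms:

- for $X_2-X_1$, the form $n\omega$ with $|n-y|\le N$;
- for $X_1-X_3$, the form $2\theta+n\omega$ with $|n-y|\le N+4$;
- for $X_2-X_3$, the form $2\theta+n\omega$ with $|n-2y|\le N+4$.

In each case $|y|/2\le|n|\le3|y|$. By (1.2) and (1.3), the segments are at mutual distance at least $\sigma=e^{-o(|y|)}$. Lemma 5, (3.1) and (3.2) now give an $a\in I_0\cup I_y$ with $|P_k(\theta+a\omega)|\ge e^{\gamma k-o(|y|)}$. □

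## 4. Jensen's formula and sampling. Proof of Lemma 5

After a translation and a normalization we may assume $|T(0)|=\max_{\mathbb T}|T|=1$. The maximum principle in the variable $e^{\pm2\pi iz}$ then gives

$$(4.1)\qquad |T(z)|\le e^{2\pi k|\operatorname{Im}z|},\qquad z\in\mathbb C.$$

Regard $X$ as a periodic subset of $\mathbb R$, and let $n(t)$ be the number of its points in $[-t,t]$.

Let $p$ be the integer nearest to $q\omega$. The minimality of $\rho$ implies that $p$ and $q$ are coprime, and Dirichlet's theorem gives $\rho\le1/N$. Thus replacing $\omega$ by $p/q$ moves each point of a segment by less than $1/q$. It turns the segment into a translate of $\frac1q\mathbb Z$, with each point repeated $N/q$ times. Consequently

$$(4.2)\qquad \frac{3N}q(2qt-3)\le n(t)\le\frac{3N}q(2qt+3).$$

Put $R=50/q\le1/2$. Let $x_1,\dots,x_m$ be the points of $X$ in $[-R,R]$, so that $1\le m\le309N/q$. Let $L$ be the polynomial of degree less than $m$ that agrees with $T$ at these points. We claim that

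$$(4.3)\qquad \max_{|z|\le R}|L(z)|\ge\tfrac12.$$

Suppose not. Then $F=T-L$ vanishes at $x_1,\dots,x_m$, and $|F(0)|>\frac12$. By (4.1), $|F(z)|\le\frac32e^{2\pi k|\operatorname{Im}z|}$ for $|z|\le R$. The mean of $|\operatorname{Im}z|$ over the circle $|z|=R$ is $2R/\pi$, so Jensen's formula yields

$$\int_0^R\frac{n(t)}t\,dt\le\ln3+4kR\le\ln3+250\,\frac Nq.$$

On the other hand, (4.2) gives

$$\int_{1/q}^{R}\frac{n(t)}t\,dt\ge\frac{3N}q\,(98-3\ln50)>258\,\frac Nq.$$

Since $N/q\ge1$, these bounds are incompatible. This proves (4.3).

Points of one segment are at least $\rho$ apart. So at most two other nodes lie at distance less than $\rho/2$ from a given node $x_j$, one from each of the other segments, and these are at distance at least $\sigma$. Hence

$$\prod_{l\ne j}|x_j-x_l|\ge\sigma^2(\rho/2)^m.$$

For $|z|\le R$ we also have $|z-x_l|\le1$. Therefore

$$|L(z)|=\Big|\sum_{j=1}^mT(x_j)\prod_{l\ne j}\frac{z-x_l}{x_j-x_l}\Big|\le m\,\sigma^{-2}(2/\rho)^m\max_X|T|.$$

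Combining this with (4.3) and $2m\le2^m$, we get $1\le\sigma^{-2}(4/\rho)^m\max_X|T|$. □

The proof of localization is now complete.

## 5. Duality. Proof of part $3^o$

Let $\mu_{\lambda,\theta}$ be the spectral measure of $H_{\omega,\lambda,\theta}$ for the vector $\delta_0$, and let $\nu_\lambda=\int_0^1\mu_{\lambda,\theta}\,d\theta$ be the density of states. We will use the following standard fact [26, Appendix B].

**(P)** For a finite positive measure $\mu$ on $\mathbb R$, the Poisson integral $\int\frac{\varepsilon\,d\mu(t)}{(E-t)^2+\varepsilon^2}$ stays bounded as $\varepsilon\downarrow0$ for Lebesgue-a.e. $E$. It tends to infinity for a.e. $E$ with respect to the singular part of $\mu$.

Write $\tau(A)=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\langle\delta_j,A\delta_j\rangle$ when the limit exists. Call a pair $(U,V)$ of unitary operators on $\ell^2(\mathbb Z)$ *admissible* if $UV=e^{2\pi i\omega}VU$ and $\tau(U^aV^b)=0$ for all $(a,b)\ne(0,0)$.

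LEMMA 6. *For every admissible pair and every $m\ge0$,*

$$\tau\Big(\big(U+U^{-1}+\tfrac\lambda2(V+V^{-1})\big)^m\Big)=\int t^m\,d\nu_\lambda(t).$$

*Proof.* Expand the power and move every $U$ to the left. The value of $\tau$ is the coefficient of $U^0V^0$, so it does not depend on the pair. The shift $(S\Psi)(n)=\Psi(n+1)$ and multiplication by $e^{2\pi i(\theta+n\omega)}$ form an admissible pair. For this pair the operator is $H_{\omega,\lambda,\theta}$, and the formula follows from Weyl's theorem. □

If $(U,V)$ is admissible, so is $(V,U^{-1})$. Hence $\nu_\lambda$ has the same moments as the density of states of $\frac\lambda2H_{\omega,4/\lambda,\theta}$. This gives the Aubry duality [1], [6]

$$(5.1)\qquad \nu_\lambda(A)=\nu_{4/\lambda}\big(\tfrac2\lambda A\big)\quad\text{for Borel sets }A.$$

The conjugation in the next lemma is familiar from [24] and [4]. The matrices $M_n$ and the exponent $\gamma$ are those for the coupling $\lambda$.

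LEMMA 7. *Suppose $2\theta\notin\mathbb Z+\omega\mathbb Z$, and let $u\in\ell^2$ be an eigenvector of $H_{\omega,4/\lambda,\theta}$ with eigenvalue $2E/\lambda$. Then $\gamma(E+i\varepsilon)\le C\varepsilon$ for all $\varepsilon>0$. If $u\in\ell^1$, then also*

$$\|M_n(x,E+i\varepsilon)\|\le Ce^{C\varepsilon n}\quad\text{for all }x\in\mathbb T,\ n\ge0,\ \varepsilon>0.$$

*Here $C$ does not depend on $x,n,\varepsilon$.*

*Proof.* Put $f(x)=\sum u(n)e^{2\pi inx}$ and $F(x)=\big(f(x),\,e^{-2\pi i\theta}f(x-\omega)\big)^{t}$. The Fourier transform of the eigenvalue equation is

$$B(x,E)F(x)=e^{2\pi i\theta}F(x+\omega).$$

Since $B(x,E)$ is real, the matrix $Z$ with columns $F,\overline F$ satisfies

$$B(x,E)Z(x)=Z(x+\omega)\operatorname{diag}(e^{2\pi i\theta},e^{-2\pi i\theta}).$$

By ergodicity, $F\ne0$ a.e. and $\det Z$ is a.e. constant. If this constant were zero, we would have $F=h\overline F$ with $|h|=1$ and $h(x+\omega)=e^{-4\pi i\theta}h(x)$. A nonzero Fourier coefficient of $h$ would then force $2\theta\in\mathbb Z+\omega\mathbb Z$. So $\det Z\ne0$. It follows that $Z$ and $Z^{-1}$ are in $L^2$, and that they are continuous if $u\in\ell^1$.

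Set $w(x)=\|Z(x+\omega)^{-1}\|\,\|Z(x)\|$, an integrable function. Then

$$\|Z(x+\omega)^{-1}B(x,E+i\varepsilon)Z(x)\|\le1+\varepsilon w(x),$$

and so

$$\|M_n(x,E+i\varepsilon)\|\le\|Z(x+n\omega)\|\,\|Z(x)^{-1}\|\exp\Big(\varepsilon\sum_{j=0}^{n-1}w(x+j\omega)\Big).$$

Integrating the logarithm gives the first assertion. If $u\in\ell^1$, then $Z$, $Z^{-1}$ and $w$ are bounded, which gives the second. □

*Proof of $3^o$.* Let $\lambda<2$ and assume (1.2). Let $\mathcal B$ be the set of real $E$ for which there is a $C$ such that

$$\|M_n(x,E+i\varepsilon)\|\le C\quad\text{for all }x\in\mathbb T,\ 0<\varepsilon\le1,\ 0\le n\le1/\varepsilon.$$

This is a countable union of closed sets. By Theorem 2 and Lemma 7, $\mu_{4/\lambda,\theta}(\frac2\lambda\mathcal B)=1$ for a.e. $\theta$. By (5.1), $\nu_\lambda(\mathcal B)=1$. Thus $\mu_{\lambda,x}(\mathcal B)=1$ for a.e. $x$.

We now show, as in Simon [25], that $\mathcal B$ carries no singular spectrum. Let $E\in\mathcal B$ and $g=(H_{\omega,\lambda,x}-E-i\varepsilon)^{-1}\delta_0$. The matrix $M_n(x+\omega,E+i\varepsilon)$ maps $(g(1),g(0))^t$ to $(g(n+1),g(n))^t$. So $|g(n)|^2+|g(n+1)|^2\ge C^{-2}|g(0)|^2$ for $0\le n\le1/\varepsilon$. Summing over these $n$, we obtain

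$$|g(0)|\ge\operatorname{Im}g(0)=\varepsilon\|g\|^2\ge\frac{|g(0)|^2}{2C^2}.$$

Hence $\operatorname{Im}g(0)$, which is the Poisson integral of $\mu_{\lambda,x}$, is at most $2C^2$. By (P), the singular part of $\mu_{\lambda,x}$ gives no weight to $\mathcal B$.

Therefore $\mu_{\lambda,x}$ is absolutely continuous for a.e. $x$. The spectral measure of $\delta_j$ is $\mu_{\lambda,x+j\omega}$, so for a.e. $x$ all these measures are absolutely continuous. □

## 6. The critical coupling. Proof of part $2^o$

Here $\lambda=2$ and $\omega$ is any irrational number. We use two more textbook results [11, Ch. 9], [10]. The first is the Thouless formula,

$$(6.1)\qquad \gamma(z)=\int\ln|z-t|\,d\nu_2(t),\qquad z\in\mathbb C.$$

The second is the Ishii-Pastur theorem: if $\gamma(E)>0$ for Lebesgue-a.e. $E$, then $H_{\omega,2,\theta}$ has no absolutely continuous spectrum for a.e. $\theta$.

In the chiral gauge of Becker, Jitomirskaya and Krasovsky [7], the critical operator becomes a Jacobi matrix whose off-diagonal term has a non-integrable reciprocal. This was exploited in [7] and [20]. We use it through one inequality, in the spirit of Deift and Simon [13], which excludes both point and absolutely continuous spectrum.

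LEMMA 8. *For $\lambda=2$, every real $E$ and every $\varepsilon>0$,*

$$4\gamma(E+i\varepsilon)\ge\int_0^1\ln\Big(1+\frac{\varepsilon}{|\cos\pi x|}\Big)dx.$$

*In particular, by Fatou's lemma, $\gamma(E+i\varepsilon)/\varepsilon\to\infty$ as $\varepsilon\downarrow0$.*

*Proof.* Put $z=E+i\varepsilon$ and $b_n=2\cos\pi(x+n\omega)$. By Birkhoff's theorem we can choose $x$ so that all $b_n\ne0$ and the averages over $1\le n\le m$ of $\ln|b_n|$ and of $\ln(1+2\varepsilon/|b_n|)$ converge to the corresponding integrals. The first of these is $\int_0^1\ln|2\cos\pi x|\,dx=0$.

Let $W$ be multiplication by $e^{\pi i(x+n\omega)}$, so that $SW=e^{\pi i\omega}WS$. Set $U=W^{-1}S$ and $V=WS$. Then $UV=e^{2\pi i\omega}VU$, and $U^aV^b$ is a scalar multiple of $W^{b-a}S^{a+b}$. So the pair $(U,V)$ is admissible. The operator $J=U+U^{-1}+V+V^{-1}$ acts by

$$(J\psi)(n)=b_n\psi(n+1)+b_{n-1}\psi(n-1).$$

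Let $J_n$ be its restriction to $[1,n]$. For each $m$, $\operatorname{tr}J_n^m$ differs from $\sum_{j=1}^n\langle\delta_j,J^m\delta_j\rangle$ by a bounded amount. By Lemma 6, the normalized eigenvalue counting measures of $J_n$ converge weakly to $\nu_2$. Since $z$ is not real, (6.1) gives $\frac1n\ln|\det(z-J_n)|\to\gamma(z)$.

Solve $J\psi=z\psi$ with $\psi(0)=0$ and $\psi(1)=1$. Then $\psi(n+1)=\det(z-J_n)/(b_1\cdots b_n)$. As $\gamma(z)\ge0$, the sums $s_n=\sum_{j=1}^n|\psi(j)|^2$ satisfy

$$(6.2)\qquad \tfrac1n\ln s_n\to2\gamma(z).$$

Multiply the equation at site $j$ by $\overline{\psi(j)}$, sum over $1\le j\le n$, and take imaginary parts. This gives

$$\varepsilon s_n=b_n\operatorname{Im}\big(\overline{\psi(n)}\psi(n+1)\big)\le\tfrac12|b_n|(s_{n+1}-s_{n-1}).$$

Since $s_n\ge s_{n-1}$, it follows that $s_{n+1}\ge(1+2\varepsilon/|b_n|)s_{n-1}$. Multiplying these inequalities, we get

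$$s_ms_{m+1}\ge s_1s_2\prod_{n=2}^m\Big(1+\frac{2\varepsilon}{|b_n|}\Big).$$

Take logarithms, divide by $m$, and use (6.2). □

*Proof of $2^o$.* If $2\theta\notin\mathbb Z+\omega\mathbb Z$ and $E$ is an eigenvalue of $H_{\omega,2,\theta}$, then Lemma 7 gives $\gamma(E+i\varepsilon)=O(\varepsilon)$. This contradicts Lemma 8. So there are no eigenvalues outside a countable set of phases.

By (6.1), $\gamma(E+i\varepsilon)\to\gamma(E)$ as $\varepsilon\downarrow0$, and $\partial_\varepsilon\gamma(E+i\varepsilon)$ is the Poisson integral of $\nu_2$. By (P),

$$\gamma(E+i\varepsilon)=\gamma(E)+O(\varepsilon)\quad\text{for a.e. }E.$$

Lemma 8 therefore forces $\gamma(E)>0$ for a.e. $E$. The Ishii-Pastur theorem now excludes absolutely continuous spectrum for a.e. $\theta$. This proves $2^o$ and completes the proof of Theorem 1. □
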